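\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\vm}{{\mathbf m}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\vw}{{\mathbf w}}
\newcommand{\vu}{{\mathbf u}}
\newcommand{\vz}{{\mathbf z}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\ve}{{\mathbf e}}
\newcommand{\vf}{{\mathbf f}}
\newcommand{\vp}{{\mathbf p}}
\newcommand{\vq}{{\mathbf q}}
\newcommand{\vs}{{\mathbf s}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vU}{{\mathbf U}}
\newcommand{\vZ}{{\mathbf Z}}
\newcommand{\vpsi}{\boldsymbol\psi}
\newcommand{\veta}{\boldsymbol\eta}
\newcommand{\vxi}{\boldsymbol\xi}
\newcommand{\tf}{\boldsymbol\Psi}
\newcommand{\Heff}{{\mathbf H}_{\rm eff}}
\newcommand{\Hl}{{\mathbf H}_0}
\newcommand{\He}{{\mathbf H}_{\rm ext}}
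\newcommand{\Ih}{\mathcal I_h}
\newcommand{\cK}{\mathcal K}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\dt}{\,{\rm d}t}

\title{A linear order 2 finite element scheme for the
Landau--Lifshitz--Gilbert equation without CFL or angle condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the tangent plane scheme of Alouges, Kritsikis, Steiner and
Toussaint converges to a weak solution unconditionally, even without the
regularization that lowers its order. A linear correction of order 2 also
removes the angle condition on the mesh, while the unit length is kept at
the nodes. For smooth solutions we prove the optimal $H^1$ error bound
$O(h+\tau^2)$ on all shape-regular meshes, with no relation between $h$
and $\tau$.
\end{abstract}

\section{Introduction}

The magnetization of a ferromagnetic body $\Omega\subset\mathbb R^3$ is
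described by a field $\vm$ of unit vectors. Its motion is governed by the
Landau--Lifshitz--Gilbert (LLG) equation
\begin{equation}\label{LLG}
\partial_t\vm-\alpha\,\vm\times\partial_t\vm=-\vm\times\Heff(\vm)
\ \text{ in }\Omega,\qquad
\partial_{\mathbf n}\vm=0\ \text{ on }\partial\Omega,
\end{equation}
where $\alpha>0$ measures the damping. We rescale time and the fields so
that the gyromagnetic and exchange constants equal one. Denoting by
$(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and norm of
$L^2(\Omega)$, the effective field and the energy are
\begin{gather*}
\Heff(\vm)=\Delta\vm+\Hl(\vm),\qquad \Hl(\vm)=\pi\vm+\He,\\
\mathcal E(\vm)=\tfrac12\|\nabla\vm\|^2-\tfrac12(\pi\vm,\vm)-(\He,\vm).
\end{gather*}
Here $\He\in L^2(\Omega)^3$ is the applied field and $\pi$ is a bounded
self-adjoint operator on $L^2(\Omega)^3$. In micromagnetics, $\pi\vm$ is
the sum of the stray and anisotropy fields, and $\pi$ is then bounded on
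$L^p$ for all $1<p<\infty$. Since $|\vm|=1$, the equation can also be
written as
\begin{equation}\label{LLG2}
\alpha\,\partial_t\vm+\vm\times\partial_t\vm=\Heff(\vm)-\lambda(\vm)\,\vm,
\qquad \lambda(\vm)=-|\nabla\vm|^2+\Hl(\vm)\cdot\vm .
\end{equation}

Tangent plane schemes \cite{AJ,Al} exploit that \eqref{LLG2} is linear in
$\partial_t\vm$. Each step consists of one linear system and a
renormalization at the nodes. Alouges, Kritsikis, Steiner and Toussaint
\cite{AKST} found a variant of formal order 2 and proved that it converges
to a weak solution as the mesh size $h$ and the time step $\tau$ tend to
zero. Their theorem has two restrictions. First, one must either assume
$\tau=o(h)$ or add a regularization that destroys the order 2. Second, the
mesh must satisfy an angle condition, which is hard to meet in three
dimensions. Both restrictions remain in the extension \cite{DPPRS}, and
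neither paper proves a rate of convergence.

Later methods avoid these restrictions by giving up another property.
Projection-free schemes \cite{Abert}, including those of order 2 or more
\cite{AFKL,ABRW,AFP}, are linear and need no angle condition, but their
iterates leave the sphere. The midpoint scheme of Bartels and Prohl
\cite{BP} keeps the nodal length on general meshes, but is nonlinear.
Soenjaya \cite{So} recently proved the bound $O(h+\tau^2)$ for it on
quasi-uniform meshes. This needs no CFL condition if the nonlinear systems
are solved exactly, whereas the analysis of the iterative solver does.

For the renormalized tangent plane scheme of order 1, An, Li and Sun
\cite{ALS} obtained optimal error bounds when
$h^{7/4}\lesssim\tau\lesssim h$. Other linear renormalized schemes are
analyzed on structured meshes with a coupling of $h$ and $\tau$ in
\cite{GLW,HLLWY}; see \cite{CN} for a Crank--Nicolson extension of
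\cite{GLW}. Cai and Yang \cite{CY} removed the coupling for a scheme of
order 1 for the harmonic map heat flow on Cartesian meshes. For gradient
flows, a Runge--Kutta method of order 2 that preserves the length and
dissipates the energy is proposed in \cite{LLTY}.

We prove three results.
\begin{enumerate}
\item The scheme of \cite{AKST} converges without regularization and
without any relation between $h$ and $\tau$ (Theorem~\ref{thm1} with
$\sigma=0$).
\item After a linear correction of size $O(\tau^2)$, it is energy stable
and convergent on every shape-regular family of meshes
(Theorem~\ref{thm1} with $\sigma>0$).
\item In both cases, smooth solutions are approximated with the error
$O(h+\tau^2)$ in $H^1$, with no relation between $h$ and $\tau$ and
without quasi-uniformity (Theorem~\ref{thm2}).
\end{enumerate}
To our knowledge each of these statements is new, and no linear scheme
with unit nodal length was previously known to be energy stable,
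unconditionally convergent and of order 2 on general meshes.

Sections \ref{sec2} and \ref{sec3} fix the notion of solution and the
finite element setting. Section~\ref{sec4} recalls the scheme of
\cite{AKST}, and Section~\ref{sec5} examines the renormalization. The new
scheme and its convergence are treated in Section~\ref{sec6}, and its
order in Section~\ref{sec7}.

\section{Weak solutions to LLG}\label{sec2}

Throughout, $\Omega$ is a bounded Lipschitz polyhedron, $T>0$ is arbitrary
and $\OT=\Omega\times(0,T)$. We use the solution concept of \cite{AS,Vi}.

\begin{definition}\label{def}
Let $\vm_0\in H^1(\Omega,\mathbb S^2)$. A weak solution of \eqref{LLG} is
a field $\vu\in H^1(\OT)^3$ with $|\vu|=1$ a.e.\ and $\vu(0)=\vm_0$ such
that
\begin{equation}\label{weak}
\int_0^T(\partial_t\vu-\alpha\,\vu\times\partial_t\vu,\tf)\dt
=\int_0^T\Big[\sum_{l=1}^3(\vu\times\partial_l\vu,\partial_l\tf)
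-(\vu\times\Hl(\vu),\tf)\Big]\dt
\end{equation}
for all $\tf\in H^1(\OT)^3$, and
\begin{equation}\label{enineq}
\mathcal E(\vu(t))+\alpha\int_0^t\|\partial_t\vu\|^2\le\mathcal E(\vm_0)
\qquad\text{for all }t\in[0,T].
\end{equation}
\end{definition}

\section{The finite element setting}\label{sec3}

Let $(\mathcal T_h)$ be a shape-regular family of conforming tetrahedral
meshes of $\Omega$ with maximal diameter $h$, vertices $\vx_i$ and hat
functions $\phi_i$. Let $V_h$ be the space of fields
$\vy=\sum_i\vy_i\phi_i$ with $\vy_i\in\mathbb R^3$, let $\Ih$ be the nodal
interpolation, and set
\[
M_h=\{\vm\in V_h:\ |\vm_i|=1\ \forall i\},\qquad
\cK_\vm=\{\vv\in V_h:\ \vv_i\cdot\vm_i=0\ \forall i\}.
\]
Constants $C$ never depend on $h$, $\tau$ or the time index. On a
tetrahedron or a face $K$, the quantities $\|\vy\|_{L^p(K)}^p$ and
$|K|\sum_{\vx_i\in K}|\vy_i|^p$ are uniformly equivalent. We use this
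without further mention to turn nodal inequalities into inequalities
between $L^p$ norms.

Most of our computations take place on edges. For an edge $\{i,j\}$ of
length $h_{ij}$ we write
\[
k=k_{ij}=-(\nabla\phi_i,\nabla\phi_j),\qquad k^-=\max(-k,0),\qquad
\delta y=y_i-y_j,\qquad \bar y=\tfrac12(y_i+y_j).
\]
A sum without index runs over all edges. Every bilinear product satisfies
$\delta(yy')=\delta y\,\bar y'+\bar y\,\delta y'$. Since $\sum_i\phi_i=1$,
we have for $\vy,\vpsi\in V_h$
\begin{equation}\label{edge}
(\nabla\vy,\nabla\vpsi)=\sum k\,\delta\vy\cdot\delta\vpsi
=\sum_i\vpsi_i\cdot\sum_{j\ne i}k_{ij}(\vy_i-\vy_j).
\end{equation}
Let $\Omega_{ij}$ be the union of the tetrahedra that contain the edge.
Shape regularity gives $|k_{ij}|\le C|\Omega_{ij}|/h_{ij}^2$, whence
\begin{equation}\label{edge2}
\sum|k|\,|\delta\vy|^2\le C\|\nabla\vy\|^2,\qquad
\sum|k|\,h_{ij}^2\,(|\vy_i|^2+|\vy_j|^2)\le C\|\vy\|^2 .
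\end{equation}
In particular, for a scalar or matrix valued Lipschitz function $f$,
\begin{equation}\label{mult}
\|\Ih(f\vy)\|_{H^1}\le C\|f\|_{W^{1,\infty}}\|\vy\|_{H^1}.
\end{equation}
For $\vf\in W^{2,\infty}(\Omega)^3$ and $\vpsi\in V_h$, the elementwise
interpolation and inverse estimates, followed by Green's formula, give
\begin{align}
|(\nabla(\Ih\vf-\vf),\nabla\vpsi)|
&\le C\|\vf\|_{W^{2,\infty}}\|\vpsi\|_{L^1},\label{green1}\\
|(\nabla\Ih\vf,\nabla\vpsi)|
&\le C\|\vf\|_{W^{2,\infty}}\|\vpsi\|_{L^1}
+\int_{\partial\Omega}|\partial_{\mathbf n}\vf|\,|\vpsi|.\label{green2}
\end{align}
The \emph{angle condition} requires $k_{ij}\ge0$ on all edges. We measure
its failure by the computable number
\[
\sigma_h=120\,\max_{\{i,j\}}\frac{k_{ij}^-\,h_{ij}^2}{|\Omega_{ij}|}.
\]
It vanishes exactly under the angle condition, and shape regularity
implies $\sup_h\sigma_h<\infty$.

\section{Revisiting the almost order 2 scheme}\label{sec4}

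Let $\tau=T/N$, $\rho\ge0$ and $\theta=(1+\rho)/2$. Given $\vm^n\in M_h$,
the scheme of \cite{AKST} determines $\vv^n\in\cK_{\vm^n}$ such that
\begin{equation}\label{old}
\big(\varphi_\tau(\lambda(\vm^n))\,\vv^n+\vm^n\times\vv^n,\vpsi\big)
+\big(\nabla(\vm^n+\theta\tau\vv^n),\nabla\vpsi\big)
=\big(\Hl(\vm^n+\tfrac\tau2\vv^n),\vpsi\big)
\end{equation}
for all $\vpsi\in\cK_{\vm^n}$, and then normalizes $\vm^n+\tau\vv^n$ at
the nodes. The weight $\varphi_\tau(x)$ is a positive substitute for
$\alpha+\tau x/2$, cut off at $|x|=M$, where $\tau M\to0$. Under the angle
condition, \cite[Theorem~2]{AKST} gives convergence if $\rho\to0$ and
$\rho/\tau\to\infty$, or if $\rho=0$ and $\tau=o(h)$. The consistency
error is $O(\tau^2+\rho\tau)$, so only the second case has order 2.

We call a family of weights \emph{admissible} if, for some constant $L$,
\begin{equation}\label{adm}
\tfrac\alpha2\le\varphi_\tau\le2\alpha,\qquad\varphi_\tau(0)=\alpha,\qquad
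|\varphi_\tau(x)-\varphi_\tau(y)|\le L\tau|x-y| .
\end{equation}
The cut-offs of \cite{AKST,DPPRS} are admissible once $\tau M$ is small.
A simpler admissible choice, which has no parameter, is
\begin{equation}\label{clamp}
\varphi_\tau(x)=\alpha+\tfrac12\max\big(-\alpha,\min(\tau x,\alpha)\big).
\end{equation}

\section{What renormalization does to the energy}\label{sec5}

Bartels \cite{Ba} deduced from \eqref{edge} that renormalization does not
increase the exchange energy under the angle condition. We refine his
argument in two ways. We record how much energy is lost when the condition
holds, and we bound the gain by a quadratic form in $\vv$ when it fails.

Given $\vm\in M_h$ and $\vv\in\cK_\vm$, we use from now on the notation
\[
\vw=\tau\vv,\quad\tilde\vm=\vm+\vw,\quad
a_i=|\tilde\vm_i|=\sqrt{1+|\vw_i|^2},\quad g_i=1-\frac1{a_i},\quad
\vm^+_i=\frac{\tilde\vm_i}{a_i}.
\]
For $\vy,\vpsi\in V_h$ we also set
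\begin{gather*}
\langle\vy,\vpsi\rangle_\vm=(\nabla\vy,\nabla\vpsi)+(|\nabla\vm|^2\vy,\vpsi),
\qquad|\vy|_\vm^2=\langle\vy,\vy\rangle_\vm,\\
D(\vy)=2|\delta\vy|^2+(|\vy_i|^2+|\vy_j|^2)\,|\delta\vm|^2
\quad\text{on the edge }\{i,j\}.
\end{gather*}

\begin{lemma}\label{lem1}
On any mesh,
\begin{gather}
(\bar a-1)\,|\delta\vm^+|^2\le\tfrac{\tau^2}2D(\vv)
\quad\text{on each edge},\label{r1}\\
\sum k^-D(\vy)\le\tfrac{\sigma_h}2|\vy|_\vm^2
\quad\text{for all }\vy\in V_h,\label{r2}\\
\|\nabla\vm^+\|^2\le\|\nabla\tilde\vm\|^2
+\tfrac{\sigma_h}2\tau^2|\vv|_\vm^2.\label{r3}
\end{gather}
Under the angle condition,
\begin{equation}\label{r4}
\|\nabla\vm^+\|^2+\sum k\,\bar g\,|\delta\tilde\vm|^2
\le\|\nabla\tilde\vm\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Expanding both sides shows that
$|\delta\tilde\vm|^2=a_ia_j|\delta\vm^+|^2+(\delta a)^2$. Hence
$|\delta\vm^+|^2\le|\delta\tilde\vm|^2/(a_ia_j)
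\le(1-\bar g)|\delta\tilde\vm|^2$, which gives \eqref{r4}.

Since $a_i,a_j\ge1$, we have
$2(\bar a-1)\le a_ia_j-1\le\frac12(|\vw_i|^2+|\vw_j|^2)$. Therefore
\[
2(\bar a-1)|\delta\vm^+|^2
\le\frac{a_ia_j-1}{a_ia_j}\big(2|\delta\vw|^2+2|\delta\vm|^2\big)
\le D(\vw),
\]
which is \eqref{r1}. A tetrahedron has six edges, three at each vertex, so
\[
\sum k^-D(\vy)\le\frac{\sigma_h}{120}\sum_{K\in\mathcal T_h}|K|
\Big(12\,|\nabla\vy_{|K}|^2
+3\,|\nabla\vm_{|K}|^2\sum_{\vx_i\in K}|\vy_i|^2\Big).
\]
Now \eqref{r2} follows from
$|K|\sum_{\vx_i\in K}|\vy_i|^2\le20\int_K|\vy|^2$.

Finally, $\tilde\vm=\vm^++\Ih((a-1)\vm^+)$ and
$\vm_i^+\cdot(\vm_i^+-\vm_j^+)=\frac12|\delta\vm^+|^2$. By \eqref{edge},
\[
\|\nabla\tilde\vm\|^2-\|\nabla\vm^+\|^2
\ge2\big(\nabla\vm^+,\nabla\Ih((a-1)\vm^+)\big)
=2\sum k\,(\bar a-1)|\delta\vm^+|^2 ,
\]
and \eqref{r3} follows from \eqref{r1} and \eqref{r2}.
\end{proof}

\section{The new order 2 scheme}\label{sec6}

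By \eqref{r3}, adding $\sigma\tau\langle\vv^n,\vpsi\rangle_{\vm^n}$ with
$\sigma\ge\sigma_h$ to the left side of \eqref{old} would make the scheme
stable on any mesh, but only of order 1. However, the damping already
controls this term where $\tau|\nabla\vm|^2$ is small and $\vv$ varies
slowly on the scale $\sqrt\tau$. We therefore add only the remaining part.
Viscosity that acts on fine scales only is a familiar device in fluid
computations \cite{Gu}, and so is the differential filter \cite{Ge} that
we use to separate the scales.

Fix $\sigma\ge0$ and put $\ell=8\sigma\tau/\alpha$. Define
$F:V_h\to V_h$ by
\begin{equation}\label{filter}
(F\vv,\vpsi)+\ell\,(\nabla F\vv,\nabla\vpsi)=(\vv,\vpsi)
\qquad\text{for all }\vpsi\in V_h .
\end{equation}
As a resolvent of the discrete Laplacian, $F$ is symmetric with respect to
$(\nabla\cdot,\nabla\cdot)$, and
\begin{equation}\label{filter2}
\|F\vv\|^2+\ell\|\nabla F\vv\|^2=(F\vv,\vv)\le\|\vv\|^2 .
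\end{equation}
For $\vm\in M_h$ let
$\chi_\vm=\max(\sigma\tau|\nabla\vm|^2-\frac\alpha8,0)$ and
\begin{equation}\label{B}
B_\vm(\vv,\vpsi)=\big((\varphi_\tau(\lambda(\vm))+\chi_\vm)\,\vv,\vpsi\big)
+\sigma\tau\big(\nabla(\vv-F\vv),\nabla\vpsi\big).
\end{equation}

\begin{algo}\label{algo}
Choose $\vm^0\in M_h$, an admissible weight and $\rho\in[0,\frac12]$, and
let $\theta=(1+\rho)/2$. For $n=0,\dots,N-1$:
\begin{itemize}
\item[a)] find $\vv^n\in\cK_{\vm^n}$ such that, for all
$\vpsi\in\cK_{\vm^n}$,
\begin{equation}\label{scheme}
B_{\vm^n}(\vv^n,\vpsi)+(\vm^n\times\vv^n,\vpsi)
+\big(\nabla(\vm^n+\theta\tau\vv^n),\nabla\vpsi\big)
=\big(\Hl(\vm^n+\tfrac\tau2\vv^n),\vpsi\big);
\end{equation}
\item[b)] set $\vm_i^{n+1}=(\vm_i^n+\tau\vv_i^n)/|\vm_i^n+\tau\vv_i^n|$
for all $i$.
\end{itemize}
\end{algo}

The intended choice is $\rho=0$ with the weight \eqref{clamp}. We allow
other values of $\rho$, possibly depending on $h$ and $\tau$, in order to
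include \cite{AKST}. For $\sigma=0$, \eqref{scheme} is exactly
\eqref{old}. For $\sigma>0$, equations \eqref{filter} and \eqref{scheme}
form one linear system for $(\vv^n,F\vv^n)$, whose additional blocks are
sparse.

Let $t_n=n\tau$. We denote by $\vm_{h,\tau}$ the piecewise affine
interpolant of $(\vm^n)$ in time, and we set $\vm^-_{h,\tau}=\vm^n$ and
$\vv_{h,\tau}=\vv^n$ on $[t_n,t_{n+1})$.

\begin{theorem}\label{thm1}
Let $(\mathcal T_h)$ be shape regular and fix $\sigma\ge\sup_h\sigma_h$.
In particular, $\sigma=0$ is allowed under the angle condition. Assume
$\tau\|\pi\|_{L^2\to L^2}\le\alpha/4$.
\begin{itemize}
\item[(i)] Algorithm~\ref{algo} is well defined. If $\Hl=0$, then
$\mathcal E(\vm^{n+1})+\frac\alpha4\tau\|\vv^n\|^2\le\mathcal E(\vm^n)$
for all $h$, $\tau$ and $n$.
\item[(ii)] Let $\vm_0\in H^1(\Omega,\mathbb S^2)$ and $\vm^0\to\vm_0$ in
$H^1(\Omega)$. Then every sequence $(h,\tau)\to0$ has a subsequence along
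which $\vm_{h,\tau}$ converges weakly in $H^1(\OT)$ to a weak solution of
\eqref{LLG}.
\end{itemize}
\end{theorem}

\begin{remark}
The proof in \cite{AKST} uses its hypotheses on $\rho$ and $\tau/h$ to get
$\tau\nabla\vv_{h,\tau}\to0$ strongly in $L^2$. We do not have this
property when $\sigma=\rho=0$. Instead we show that the energy lost in the
renormalization, see \eqref{r4}, controls the one term in which
$\tau\nabla\vv_{h,\tau}$ matters.
\end{remark}

\paragraph{Proof of Theorem \ref{thm1}.}
We derive bounds, extract a limit, show that the terms containing
$\tau\nabla\vv^n$ vanish, and verify Definition~\ref{def}. By
\eqref{filter}, $\sigma\tau(\nabla F\vv,\nabla\vpsi)
=\frac\alpha8(\vv-F\vv,\vpsi)$. Hence
\begin{equation}\label{B2}
B_\vm(\vv,\vpsi)=(\omega_\vm\vv+\tfrac\alpha8F\vv,\vpsi)
+\sigma\tau\langle\vv,\vpsi\rangle_\vm,
\end{equation}
where
\[
\omega_\vm=\varphi_\tau(\lambda(\vm))-\tfrac\alpha8
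-\min(\sigma\tau|\nabla\vm|^2,\tfrac\alpha8)\in[\tfrac\alpha4,2\alpha].
\]
In particular,
\begin{equation}\label{coerc}
B_\vm(\vv,\vv)\ge\tfrac\alpha4\|\vv\|^2+\sigma\tau|\vv|_\vm^2 .
\end{equation}
Since $\frac\tau2|(\pi\vv,\vv)|\le\frac\alpha8\|\vv\|^2$, problem
\eqref{scheme} has a unique solution.

\paragraph{A priori bounds.}
Testing \eqref{scheme} with $\tau\vv^n$ and using $\theta\ge\frac12$ gives
\begin{equation}\label{en1}
\tfrac12\|\nabla(\vm^n+\tau\vv^n)\|^2+\tau B_{\vm^n}(\vv^n,\vv^n)
\le\tfrac12\|\nabla\vm^n\|^2
+\tau\big(\Hl(\vm^n+\tfrac\tau2\vv^n),\vv^n\big).
\end{equation}
With the notation of Section~\ref{sec5} for $(\vm,\vv)=(\vm^n,\vv^n)$,
define the nonnegative number
\[
R_n=\sum k\,\bar g\,|\delta\tilde\vm|^2\ \text{ if }\sigma=0,\qquad
R_n=\sigma\tau^2|\vv|_\vm^2\ \text{ if }\sigma>0 .
\]
We insert \eqref{B2}, \eqref{filter2} and either \eqref{r4} or \eqref{r3}
into \eqref{en1}, and obtain
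\begin{multline}\label{en2}
\tfrac12\|\nabla\vm^{n+1}\|^2+\tfrac12R_n
+\tau(\omega_{\vm^n}\vv^n,\vv^n)+\tfrac\alpha8\tau\|F\vv^n\|^2\\
\le\tfrac12\|\nabla\vm^n\|^2
+\tau\big(\Hl(\vm^n+\tfrac\tau2\vv^n),\vv^n\big).
\end{multline}
This proves (i). Since $|\vm^n|\le1$, the last term is at most
$C\tau+\frac{3\alpha}{16}\tau\|\vv^n\|^2$. Summing \eqref{en2} and then
returning to \eqref{en1}, we find
\begin{equation}\label{bounds}
\max_{n\le N}\|\nabla\vm^n\|+\max_{n<N}\|\tau\nabla\vv^n\|
+\sum_{n<N}\kappa_n\le C,\qquad\kappa_n:=R_n+\tau(1+\|\vv^n\|^2).
\end{equation}

\paragraph{Extraction of a limit.}
This step follows \cite{Al,AKST}. At each node,
\[
|\vm_i^{n+1}-\vm_i^n|\le\tau|\vv_i^n|,\qquad
|\vm_i^{n+1}-\vm_i^n-\tau\vv_i^n|\le\tfrac12\tau^2|\vv_i^n|^2 .
\]
Thus $\vm_{h,\tau}$ is bounded in $H^1(\OT)\cap L^\infty(0,T;H^1)$, and
$\|\partial_t\vm_{h,\tau}-\vv_{h,\tau}\|_{L^1(\OT)}\le C\tau$. Along a
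subsequence, $\vm_{h,\tau}$ converges to some $\vu$ weakly in $H^1(\OT)$
and, by the Arzel\`a--Ascoli theorem, in $C([0,T];L^2)$. It follows that
$\vu(0)=\vm_0$ and
\[
\vm^-_{h,\tau}\to\vu\ \text{ in }L^\infty(0,T;L^2),\qquad
\nabla\vm^-_{h,\tau}\rightharpoonup\nabla\vu,\quad
\vv_{h,\tau}\rightharpoonup\partial_t\vu\ \text{ in }L^2(\OT).
\]
From $\|1-|\vm^n|\|\le Ch\|\nabla\vm^n\|$ we get $|\vu|=1$.

By \eqref{filter} and \eqref{filter2}, $F\vv_{h,\tau}$ is bounded in
$L^2(\OT)$, and $|(\vv^n-F\vv^n,\Ih\tf)|\le C\sqrt\ell\,\|\vv^n\|$ for
smooth $\tf$. Also
$\|\omega_{\vm^n}-\frac78\alpha\|_{L^1}\le C\tau$ by \eqref{adm} and
\eqref{bounds}. Passing to a further subsequence, we have
\begin{equation}\label{lim}
F\vv_{h,\tau}\rightharpoonup\partial_t\vu\ \text{ in }L^2(\OT),\qquad
\omega_{h,\tau}:=\omega_{\vm^-_{h,\tau}}\to\tfrac78\alpha
\ \text{ a.e.\ and boundedly}.
\end{equation}

\paragraph{The key estimate.}
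Fix $\tf\in C^\infty(\overline{\OT})^3$, on which the constants may now
depend. For $t\in[t_n,t_{n+1})$ let
$\vpsi_{h,\tau}=\Ih(\vm^n\times\tf(t))\in\cK_{\vm^n}$. This function is
uniformly bounded. Since $\vm^n$ is piecewise affine, elementwise
interpolation gives
\begin{equation}\label{interp}
\|\vpsi_{h,\tau}-\vm^n\times\tf(t)\|_{H^1}\le Ch\|\vm^n\|_{H^1}\le Ch .
\end{equation}
We claim that
\begin{equation}\label{key}
\sigma\tau\,|\langle\vv^n,\vpsi_{h,\tau}\rangle_{\vm^n}|
+\tau\,|(\nabla\vv^n,\nabla\vpsi_{h,\tau})|\le C\sqrt{\kappa_n}.
\end{equation}
For $\sigma>0$ this follows from the Cauchy--Schwarz inequality, because
$|\vpsi_{h,\tau}|_{\vm^n}\le C$.

Let $\sigma=0$, so that all $k_{ij}\ge0$. We drop $n$ and $t$, and put
$\vp=\vm+\theta\vw=\tilde\vm-(1-\theta)\vw$. The scheme gives
$|(\nabla\vp,\nabla\vpsi)|\le C(1+\|\vv\|)\|\vpsi\|$ on $\cK_\vm$. Hence
\begin{equation}\label{small}
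|(\nabla\vp,\nabla\vpsi)|\le C\kappa_n\qquad
\text{if }\vpsi\in\cK_\vm\text{ and }|\vpsi_i|\le C|\vw_i|\text{ for all }i.
\end{equation}
We split $\vw_i=g_i\vw_i+\vs_i$, where $\vs_i=\vw_i/a_i$, and apply
\eqref{small} to a test function built from each part.

The map $\vw_i\mapsto\vs_i$ has a symmetric Jacobian with eigenvalues
$a_i^{-1}$ and $a_i^{-3}$. The Jacobian of $\vw_i\mapsto g_i\vw_i$
therefore has the eigenvalues $g_i$ and $1-a_i^{-3}\le3g_i$. On the
segment joining $\vw_i$ and $\vw_j$ we have
$g\le\max(g_i,g_j)\le2\bar g$. Moreover $|\vs_i|^2=1-a_i^{-2}\le2g_i$.
Consequently
\begin{equation}\label{lip}
|\delta(g\vw)|\le6\bar g\,|\delta\vw|,\qquad|\delta\vs|\le|\delta\vw|,
\qquad|\vs_i|,|\vs_j|\le\min(1,2\sqrt{\bar g}).
\end{equation}

\emph{First test function.} Take $\vpsi_i=g_i\vw_i$ and let
$S=\sum k\,\bar g\,|\delta\vw|^2$. Since $g$ increases with $|\vw|$,
\[
\delta\vw\cdot\delta\vpsi
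=\bar g\,|\delta\vw|^2+\tfrac12\,\delta g\;\delta(|\vw|^2)
\ge\bar g\,|\delta\vw|^2 .
\]
Using $1-\theta\ge\frac14$, \eqref{lip} and \eqref{small}, we obtain
\[
\tfrac14S\le(1-\theta)(\nabla\vw,\nabla\vpsi)
=\sum k\,\delta\tilde\vm\cdot\delta\vpsi-(\nabla\vp,\nabla\vpsi)
\le6\sqrt{R_nS}+C\kappa_n .
\]
Thus $S\le C\kappa_n$. Since $\delta\vm=\delta\tilde\vm-\delta\vw$, this
yields
\begin{equation}\label{weighted}
\sum k\,\bar g\,\big(|\delta\vm|+|\delta\vw|\big)^2\le C\kappa_n .
\end{equation}

\emph{Second test function.} Take
$\vpsi_i=\tf_i\times\vs_i-\zeta_i\vm_i$, where $\tf_i=\tf(\vx_i)$ and
$\zeta_i=\vm_i\cdot(\tf_i\times\vs_i)$. It satisfies the hypotheses of
\eqref{small}. We use the product rule, the relation
$\delta\vs=\delta\vw-\delta(g\vw)$ and the identity
$\delta\vp\cdot(\bar\tf\times\delta\vw)
=\bar\tf\cdot(\delta\vw\times\delta\vm)$ to get
\begin{multline}\label{four}
\delta\vp\cdot\delta\vpsi-\bar\tf\cdot(\delta\vw\times\delta\vm)\\
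=-\delta\vp\cdot\big(\bar\tf\times\delta(g\vw)\big)
+\delta\vp\cdot(\delta\tf\times\bar\vs)
-\bar\zeta\;\delta\vp\cdot\delta\vm-\delta\zeta\;\bar\vm\cdot\delta\vp .
\end{multline}
The constraints $|\vm_i|=1$ and $\vm_i\cdot\vs_i=0$ imply
$\bar\vm\cdot\delta\vm=0$ and
$\bar\vm\cdot\delta\vs=-\bar\vs\cdot\delta\vm$. Therefore
\[
\bar\vm\cdot\delta\vp
=\theta\,\big(\bar\vm\cdot\delta(g\vw)-\bar\vs\cdot\delta\vm\big).
\]
By \eqref{lip}, $|\bar\zeta|\le C\sqrt{\bar g}$ and
$|\delta\zeta|\le C(|\delta\vm|+|\delta\vw|+|\delta\tf|)$. As
$\bar g\le1$, each term on the right of \eqref{four} is bounded by
\[
C\sqrt{\bar g}\,\big(|\delta\vm|+|\delta\vw|\big)
\big(|\delta\vm|+|\delta\vw|+|\delta\tf|\big).
\]
We multiply \eqref{four} by $k$ and sum over the edges. By \eqref{small},
\eqref{weighted} and \eqref{bounds},
\begin{equation}\label{cross}
\Big|\sum k\,\bar\tf\cdot(\delta\vw\times\delta\vm)\Big|
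\le C\kappa_n+C\sqrt{\kappa_n}\le C\sqrt{\kappa_n}.
\end{equation}

\emph{Proof of \eqref{key}.} Two applications of the product rule give
\[
(\nabla\vw,\nabla\vpsi_{h,\tau})
=\sum k\,\bar\tf\cdot(\delta\vw\times\delta\vm)
+\big(\nabla\Ih\tf,\nabla\Ih(\vw\times\vm)\big)
-\sum k\,\delta\tf\cdot(\bar\vw\times\delta\vm).
\]
The first term is \eqref{cross}. By \eqref{green2} and the multiplicative
trace inequality, the second is bounded by
$C\|\vw\|^{1/2}\|\vw\|_{H^1}^{1/2}$. By \eqref{edge2}, the third is
bounded by $C\|\vw\|\,\|\nabla\vm\|$. Since $\|\vw\|\le\kappa_n$, the
claim follows from \eqref{bounds}.

\paragraph{The limit solves the LLG equation.}
We test \eqref{scheme} with $\vpsi_{h,\tau}$, use \eqref{B2} and integrate
in time. The two terms in \eqref{key} contribute at most
$C\tau\sum_n\sqrt{\kappa_n}\le C\tau\sqrt N\le C\sqrt\tau$. By
\eqref{interp}, $\vpsi_{h,\tau}\to\vu\times\tf$ in $L^2(\OT)$, and
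\[
(\nabla\vm^n,\nabla\vpsi_{h,\tau})
=\sum_{l=1}^3(\partial_l\vm^n,\vm^n\times\partial_l\tf)+O(h).
\]
Each remaining term pairs a weakly convergent sequence with a strongly
convergent one in $L^2(\OT)$. With \eqref{lim} we arrive at
\[
\int_0^T\Big[\big(\alpha\,\partial_t\vu+\vu\times\partial_t\vu-\Hl(\vu),
\vu\times\tf\big)
+\sum_{l=1}^3(\partial_l\vu,\vu\times\partial_l\tf)\Big]\dt=0 .
\]
Since $|\vu|=1$ and $\vu\cdot\partial_t\vu=0$, this is \eqref{weak}. It
extends to $\tf\in H^1(\OT)^3$ by density.

\paragraph{Energy inequality.}
Fix $t\in(0,T]$ and sum \eqref{en2} over $n<n_t=\lceil t/\tau\rceil$. We
have $\vm^{n_t}\rightharpoonup\vu(t)$ in $H^1(\Omega)$ and
$\sqrt{\omega_{h,\tau}}\,\vv_{h,\tau}\rightharpoonup
\sqrt{7\alpha/8}\;\partial_t\vu$ in $L^2(\OT)$. Moreover
$\Hl(\vm^-_{h,\tau}+\frac\tau2\vv_{h,\tau})\to\Hl(\vu)$ strongly in
$L^2(\OT)$. By \eqref{lim} and lower semicontinuity,
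\[
\tfrac12\|\nabla\vu(t)\|^2
+\big(\tfrac78+\tfrac18\big)\alpha\int_0^t\|\partial_t\vu\|^2
\le\tfrac12\|\nabla\vm_0\|^2+\int_0^t(\Hl(\vu),\partial_t\vu).
\]
The last integrand is the time derivative of
$\frac12(\pi\vu,\vu)+(\He,\vu)$, so this is \eqref{enineq}.\qed

\section{The order of convergence}\label{sec7}

\begin{theorem}\label{thm2}
Let $(\mathcal T_h)$ be shape regular and fix $\sigma\ge\sup_h\sigma_h$.
Let $\pi$ be bounded on $L^4$ and $\He\in L^4$. Suppose that \eqref{LLG}
has a solution of unit length
\[
\vu\in C^2([0,T];W^{3,\infty}(\Omega)^3)\cap C^3([0,T];L^2(\Omega)^3).
\]
Let the weight be \eqref{clamp} or, more generally, an admissible weight
such that
\begin{equation}\label{wcons}
\sup_{t\in[0,T]}\big\|\varphi_\tau(\lambda(\vu(t)))-\alpha
-\tfrac\tau2\lambda(\vu(t))\big\|\le C\tau^2 .
\end{equation}
Then there are $\tau_0>0$ and $C$ such that, for all $\tau\le\tau_0$, all
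$h$, all $\rho\in[0,\frac12]$ and all $\vm^0\in M_h$, the iterates of
Algorithm~\ref{algo} satisfy
\[
\max_{0\le n\le N}\|\vm^n-\vu(t_n)\|_{H^1}
\le C\big(\|\vm^0-\vu(0)\|_{H^1}+h+\tau^2+\rho\tau\big).
\]
In particular, the error is $O(h+\tau^2)$ for $\rho=0$ and
$\vm^0=\Ih\vu(0)$.
\end{theorem}

The weight \eqref{clamp} satisfies \eqref{wcons} because
$|\varphi_\tau(x)-\alpha-\frac\tau2x|\le\tau^2x^2/(2\alpha)$ and
$\lambda(\vu)$ is bounded in $L^4$. The cut-off of \cite{AKST}, in the
form written in \cite{DPPRS}, satisfies it if $|\lambda(\vu)|\le M$.

\begin{remark}
The regularity of $\vu$ is a hypothesis. It can fail, in particular on
polyhedra, and we have not tried to minimize it. Theorem~\ref{thm1}
applies to the same algorithm whether or not it holds. The factor $120$ in
$\sigma_h$ is not optimized either.
\end{remark}

\paragraph{Proof of Theorem \ref{thm2}.}
We test the error equation with the difference between the discrete
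velocity and the tangential projection of the exact one, in the spirit of
\cite{AFKL,BKW}. As in the weak--strong uniqueness proofs \cite{DS,DIP},
we never need the error to be small: the nodal constraint bounds it by
$2$. This is why $h$ and $\tau$ remain unrelated. The main new step is
\eqref{ren}, a version of Lemma~\ref{lem1} for the error. We put
$\varepsilon=h+\tau^2+\rho\tau$ and decrease $\tau_0$ whenever needed,
independently of $h$, $\rho$ and $\vm^0$.

\paragraph{The exact velocity.}
Let $\vu^n=\vu(t_n)$ and $\mathbf d^n=(\vu^{n+1}-\vu^n)/\tau$, and let
$P^n$ be the pointwise projection onto $(\vu^n)^\perp$. Define
\[
\vz^n=\frac1\tau\Big(\frac{\vu^{n+1}}{\vu^{n+1}\cdot\vu^n}-\vu^n\Big)
=\frac{P^n\mathbf d^n}{1-\frac12\tau^2|\mathbf d^n|^2}.
\]
Then $\vz^n\cdot\vu^n=0$, $\partial_{\mathbf n}\vz^n=0$, and $\vu^{n+1}$
is exactly the normalization of $\vu^n+\tau\vz^n$. By Taylor's formula,
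\begin{gather*}
\|\vz^n-\partial_t\vu(t_n)\|_{W^{3,\infty}}\le C\tau,\qquad
\|\vz^{n+1}-\vz^n\|_{W^{3,\infty}}\le C\tau,\\
\|\vz^n-\partial_t\vu(t_n)-\tfrac\tau2P^n\partial_t^2\vu(t_n)\|\le C\tau^2 .
\end{gather*}
Write $\lambda=\lambda(\vu)$. As in \cite{AKST}, we differentiate
\eqref{LLG2} in time:
\[
\alpha\,\partial_t^2\vu+\vu\times\partial_t^2\vu+\lambda\,\partial_t\vu
-(\Delta+\pi)\partial_t\vu=-(\partial_t\lambda)\,\vu .
\]
We add $\tau/2$ times this equation to \eqref{LLG2} at time $t_n$, and use
$\partial_t^2\vu=P^n\partial_t^2\vu-|\partial_t\vu|^2\vu$. Dropping the
index $n$, we obtain
\begin{equation}\label{cons}
(\alpha+\tfrac\tau2\lambda)\,\vz+\vu\times\vz-\Heff(\vu+\tfrac\tau2\vz)
=\mu\,\vu+\mathbf r_0,\qquad\|\mathbf r_0\|\le C\tau^2,
\end{equation}
where $\mu=-\lambda-\frac\tau2\partial_t\lambda
+\frac{\alpha\tau}2|\partial_t\vu|^2$ is bounded in $L^4$.

\paragraph{The gradient residual.}
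Set $\vU^n=\Ih\vu^n$, $\vZ^n=\Ih\vz^n$ and
\[
G^n=\nabla(\vU^n-\vu^n)+\tfrac\tau2\nabla(\vZ^n-\vz^n)
+\sigma\tau\nabla(\vZ^n-F\vZ^n)
\]
for $n<N$, and let $G^N=G^{N-1}$. We claim that, for all $\vy\in V_h$,
\begin{equation}\label{G}
\|G^n\|\le C\varepsilon,\qquad\|G^{n+1}-G^n\|\le C\tau\varepsilon,\qquad
|(G^n,\nabla\vy)|\le C(\|\vy\|_{L^1}+\tau\|\vy\|).
\end{equation}
The last bound follows from \eqref{green1}, \eqref{green2} and
\eqref{filter2}, since
$(\nabla(\vZ-F\vZ),\nabla\vy)=(\nabla\vZ,\nabla(\vy-F\vy))$. As $G^n$ is
linear in $(\vu^n,\vz^n)$, the first two follow from the interpolation
estimate and from
\begin{equation}\label{Fcons}
\|\nabla(\Ih\vf-F\Ih\vf)\|\le C(h+\tau)\|\vf\|_{W^{3,\infty}}
\qquad\text{if }\partial_{\mathbf n}\vf=0 .
\end{equation}
To prove \eqref{Fcons} we may assume $\ell>0$ and
$\|\vf\|_{W^{3,\infty}}=1$. By \eqref{filter} and Green's formula,
$\vy=\Ih\vf-F\Ih\vf+\ell\,\Ih\Delta\vf$ satisfies
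\begin{align*}
\|\vy\|^2+\ell\|\nabla\vy\|^2
&=\ell\big(\nabla(\Ih\vf-\vf)+\ell\,\nabla\Ih\Delta\vf,\nabla\vy\big)
+\ell\,(\Ih\Delta\vf-\Delta\vf,\vy)\\
&\le C\ell(h+\ell)\|\nabla\vy\|+C\ell h\|\vy\|.
\end{align*}
Hence $\|\nabla\vy\|\le C(h+\ell)$. Since $\|\nabla\Ih\Delta\vf\|\le C$
and $\ell\le C\tau$, this gives \eqref{Fcons}.

\paragraph{The error equation.}
Let $\ve^n=\vm^n-\vU^n$ and $X_n=\|\ve^n\|_{H^1}+\varepsilon$. We consider
one time step, omit the index $n$ and mark the index $n+1$ by $+$. Put
\[
\veta=\vv-\vZ,\qquad\tilde\ve=\ve+\tau\veta,\qquad Y=X_n+X_{n+1},\qquad
J(\vy)=\tfrac12\|\nabla\vy+G\|^2 .
\]
We test \eqref{cons} with $\vpsi\in\cK_\vm$ and subtract the result from
\eqref{scheme}. This gives
\begin{equation}\label{err}
B_\vm(\veta,\vpsi)+(\vm\times\veta,\vpsi)
+\big(\nabla(\ve+\theta\tau\veta)+G,\nabla\vpsi\big)
=\tfrac\tau2(\pi\veta,\vpsi)-(\chi_\vm\vZ,\vpsi)-r(\vpsi),
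\end{equation}
where
\begin{align*}
r(\vpsi)={}&\big(\varphi_\tau(\lambda(\vm))\vZ
-(\alpha+\tfrac\tau2\lambda)\vz,\vpsi\big)
+(\vm\times\vZ-\vu\times\vz,\vpsi)\\
&-\big(\pi(\vm-\vu+\tfrac\tau2(\vZ-\vz)),\vpsi\big)
+\tfrac{\rho\tau}2(\nabla\vZ,\nabla\vpsi)+(\mu\vu+\mathbf r_0,\vpsi).
\end{align*}
Let us show that
\begin{equation}\label{rbound}
|r(\vpsi)|\le CX\|\vpsi\|\qquad\text{for all }\vpsi\in\cK_\vm .
\end{equation}
The field $\vy=\vm-\vu$ satisfies $\|\vy\|_{H^1}\le CX$ and
\[
\lambda(\vm)-\lambda=-|\nabla\vy|^2-2\nabla\vu:\nabla\vy
+\pi\vy\cdot\vm+\Hl(\vu)\cdot\vy .
\]
By \eqref{adm} and $\min(1,\tau|\nabla\vy|^2)\le\sqrt\tau\,|\nabla\vy|$,
\[
|\varphi_\tau(\lambda(\vm))-\varphi_\tau(\lambda)|
\le C\big(|\nabla\vy|+|\pi\vy|+|\Hl(\vu)|\,|\vy|\big).
\]
The right side has $L^2$ norm at most $CX$, because $H^1\subset L^4$.
Together with \eqref{wcons} and $\|\vZ-\vz\|\le Ch$, this bounds the first
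term of $r$. The second and third terms and $\mathbf r_0$ are immediate,
and the fourth is covered by \eqref{green2}. Finally,
$\vm_i\cdot\vpsi_i=0$ implies
\[
|\vu\cdot\vpsi|=\Big|\sum_i\phi_i\,(\vu-\vm_i)\cdot\vpsi_i\Big|
\le\sum_i\phi_i\,(Ch+|\ve_i|)\,|\vpsi_i| .
\]
Hence $|(\mu\vu,\vpsi)|\le C\|\mu\|_{L^4}(h+\|\ve\|_{L^4})\|\vpsi\|$, and
\eqref{rbound} is proved.

\paragraph{The error after the linear step.}
Let $\vxi=\Ih((\ve\cdot\vz)\,\vm)$. Then $\vpsi=\veta+\vxi$ belongs to
$\cK_\vm$, because
$\vm_i\cdot\veta_i=-\vm_i\cdot\vz_i=-\ve_i\cdot\vz_i$. From
$\vm_i=\vu_i+\ve_i$ and $|\ve_i|\le2$ we get
\[
|\vxi_i|\le C|\ve_i|\le C,\qquad
|\delta\vxi|\le C\big(|\delta\ve|+h_{ij}(|\ve_i|+|\ve_j|)\big).
\]
By \eqref{edge2} and $|\nabla\vm|\le C+|\nabla\ve|$, it follows that
$\|\vxi\|_{H^1}+|\vxi|_\vm\le CX$.

Put $\beta^2=\frac\alpha4\|\veta\|^2+\sigma\tau|\veta|_\vm^2$. Then
\eqref{B2} and \eqref{coerc} give
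\[
B_\vm(\veta,\vpsi)+(\vm\times\veta,\vpsi)\ge\beta^2-CX\beta .
\]
For small $\tau$ we have $2\sigma\tau|\nabla\vU|^2\le\frac\alpha8$, and
thus $\chi_\vm\le2\sigma\tau|\nabla\ve|^2$. Also
$\chi_\vm\le\sigma\tau|\nabla\vm|^2$, so that
$\chi_\vm\le\sqrt2\,\sigma\tau|\nabla\ve|\,|\nabla\vm|$. Therefore
\[
|(\chi_\vm\vZ,\vpsi)|\le C\sigma\tau\|\nabla\ve\|\,|\vpsi|_\vm
\le CX(\beta+X).
\]
Since $\theta\ge\frac12$,
\[
\tau\big(\nabla(\ve+\theta\tau\veta)+G,\nabla\vpsi\big)
\ge J(\tilde\ve)-J(\ve)-C\tau X(X+\|\nabla\tilde\ve\|).
\]
We insert these bounds and \eqref{rbound} into \eqref{err}, and note that
$\|\vpsi\|\le C(\beta+X)$. For small $\tau$, Young's inequality yields
\[
J(\tilde\ve)-J(\ve)+\tfrac34\tau\beta^2
\le C\tau X(X+\|\nabla\tilde\ve\|).
\]
As $\|G\|\le CX$, this implies
$\|\nabla\tilde\ve\|^2+\tau\beta^2\le CX^2$. We conclude that
\begin{equation}\label{lin}
J(\tilde\ve)-J(\ve)+\tfrac34\tau\beta^2\le C\tau X^2,\qquad
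\|\tau\veta\|_{H^1}\le CX .
\end{equation}

\paragraph{The error after renormalization.}
We now prove that
\begin{equation}\label{ren}
J(\ve^+)\le J(\tilde\ve)+\tfrac12\sigma\tau^2|\veta|_\vm^2
+C\tau\big(Y^2+Y\|\veta\|+\tau\|\veta\|^2\big).
\end{equation}
Let $b=\sqrt{1+\tau^2|\vz|^2}$, so that $\vu+\tau\vz=b\,\vu^+$ and
$\|b-1\|_{W^{1,\infty}}\le C\tau^2$. With $c_i=a_i-b_i$ we have
$\tilde\ve_i=a_i\vm_i^+-b_i\vu_i^+=c_i\vm_i^++b_i\ve_i^+$. In other words,
\[
\tilde\ve=\ve^++\vq,\qquad\vq=\Ih(c\,\vm^+)+\Ih((b-1)\,\ve^+).
\]
The function $\vw\mapsto\sqrt{1+|\vw|^2}$ has gradient and Hessian of norm
at most one. Hence
\begin{equation}\label{c}
|c_i|\le\tau|\veta_i|,\qquad
\big|c_i-\tau^2b_i^{-1}\vz_i\cdot\veta_i\big|\le\tfrac12\tau^2|\veta_i|^2,
\qquad-C\tau^2\le c_i\le a_i-1 .
\end{equation}
By convexity, $J(\ve^+)\le J(\tilde\ve)-(\nabla\ve^++G,\nabla\vq)$.

\emph{The term $(G,\nabla\vq)$.} Write $\vq=\vq'+\vq''$ with
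$\vq'=\Ih\big(\tau^2b^{-1}(\vz\cdot\veta)\,\vu^++(b-1)\ve^+\big)$. By
\eqref{mult} and \eqref{lin}, $\|\nabla\vq'\|\le C\tau Y$. By \eqref{c},
$|\vq''_i|\le C\tau^2(|\veta_i|^2+|\ve_i^+|^2)$. Consequently
\[
\|\vq''\|_{L^1}\le C\tau^2(\|\veta\|^2+Y^2),\qquad
\|\vq''\|\le C\big(\|\tau\veta\|_{L^4}^2+\tau^2\|\ve^+\|_{L^4}^2\big)
\le CY^2 .
\]
Thus \eqref{G} gives $|(G,\nabla\vq)|\le C\tau(Y^2+\tau\|\veta\|^2)$.

\emph{The term $(\nabla\ve^+,\nabla\vq)$.} By \eqref{mult}, the part
$\Ih((b-1)\ve^+)$ contributes at most $C\tau^2Y^2$. Since $\vm^+$ and
$\vU^+$ both have unit length at the nodes,
\begin{align*}
\vm_i^+\cdot(\ve_i^+-\ve_j^+)
&=\tfrac12|\delta\vm^+|^2-\tfrac12|\delta\vU^+|^2
-\ve_i^+\cdot(\vU_i^+-\vU_j^+)\\
&=\tfrac12|\delta\ve^+|^2+\delta\ve^+\cdot\delta\vU^+
-\ve_i^+\cdot(\vU_i^+-\vU_j^+).
\end{align*}
Inserting this into \eqref{edge}, we find
\[
\big(\nabla\ve^+,\nabla\Ih(c\,\vm^+)\big)
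=\sum k\,\bar c\,|\delta\ve^+|^2
+2\sum k\,\bar c\;\delta\ve^+\cdot\delta\vU^+
-\big(\nabla\vU^+,\nabla\Ih(c\,\ve^+)\big).
\]
The last two terms are bounded by $C\tau\|\veta\|Y$. This follows from
\eqref{c}, together with \eqref{edge2} and \eqref{green2} respectively.

It remains to bound $\sum k\,\bar c\,|\delta\ve^+|^2$ from below. The
edges with $k\ge0$ contribute at least $-C\tau^2Y^2$, by \eqref{c}. On an
edge with $k<0$, let
\[
\gamma=(|\veta_i|^2+|\veta_j|^2)^{1/2},\qquad
\gamma_0=\max(1,10\|\vz\|_{L^\infty}).
\]
If $\gamma\le\gamma_0$, then $\bar c\le\bar a-1\le C\tau^2$, and these
edges also contribute at least $-C\tau^2Y^2$. If $\gamma>\gamma_0$, then
\[
|\vv_i|^2+|\vv_j|^2\le\big(1+\tfrac{\sqrt2}{10}\big)^2\gamma^2
\le\tfrac85\gamma^2,\qquad
|\delta\vv|^2\le\tfrac85|\delta\veta|^2+Ch_{ij}^2 .
\]
Hence $\bar a-1\le\tau^2\gamma^2$ and
$D(\vv)\le\frac85D(\veta)+Ch_{ij}^2\gamma^2$. By \eqref{r1},
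\[
\bar c\,|\delta\ve^+|^2
\le(\bar a-1)\big(\tfrac54|\delta\vm^+|^2+5|\delta\vU^+|^2\big)
\le\tau^2D(\veta)+C\tau^2h_{ij}^2\gamma^2 .
\]
Summing over the edges with the help of \eqref{r2} and \eqref{edge2}, we
obtain
\[
\sum k\,\bar c\,|\delta\ve^+|^2
\ge-\tfrac12\sigma\tau^2|\veta|_\vm^2-C\tau^2(Y^2+\|\veta\|^2).
\]
This proves \eqref{ren}.

\paragraph{Conclusion.}
Let $A_n=\frac12\|\nabla\ve^n+G^n\|^2+\|\ve^n\|^2+\varepsilon^2$. By
\eqref{G}, $A_n$ and $X_n^2$ are uniformly equivalent, and replacing $G^n$
by $G^{n+1}$ in $J(\ve^+)$ costs at most $C\tau Y^2$. Moreover,
$\ve^+-\ve=\tau\veta-\vq$ and \eqref{c} give
\[
\|\ve^+\|^2-\|\ve\|^2\le C\tau Y(\|\veta\|+Y).
\]
We add this inequality to \eqref{lin} and \eqref{ren}, and use
$\frac12\sigma\tau^2|\veta|_\vm^2\le\frac12\tau\beta^2$. The result is
\[
A_{n+1}-A_n+\tfrac14\tau\beta^2\le C\tau\,(Y^2+Y\beta+\tau\beta^2).
\]
For small $\tau$ it follows that $A_{n+1}-A_n\le C\tau(A_n+A_{n+1})$.
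Gronwall's lemma gives $X_n\le CX_0$ for all $n\le N$. Since
$\|\vU^n-\vu^n\|_{H^1}\le Ch$, the theorem is proved.\qed

\end{document}
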